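\documentclass[prb,aps,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{\operatorname{av}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact entanglement of non-Hermitian transfer matrix fixed points:\\ a gauge transformation from $c=1$ to $c=-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy of a boundary matrix product state contraction depends on the entanglement of the fixed points of the transfer matrix, and this entanglement depends on the gauge of the tensor network.
In this paper, we determine the dependence rigorously for the antiferromagnetic Ising model on the triangular lattice, using the nonlocal gauge transformation of strength $\tau$ introduced by Tang, Verstraete, and Haegeman.
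First, we show that on a ring of length $L$ each fixed point has entanglement entropy $\frac13\min(\ln L,4\tau)$ to leading order.
It thus obeys an area law at every finite $\tau$, although the model is critical.
Second, we obtain the limiting complex spectrum of the double-sided reduced density matrix.
Its entropy is $[\frac13-(1-a)^2]\ln L+o(\ln L)$ with $a=\min(1,4\tau/\ln L)$, uniformly in $\tau$.
The effective central charge is therefore $-2$ at every fixed finite $\tau$, whereas the normal transfer matrix, which has the same eigenvalues, gives $1$.
This answers an open question on the scaling of the double-sided entropy and explains its negative values.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional tensor networks represent both classical partition functions and the norms of projected entangled-pair states~\cite{cirac}.
They are commonly contracted by approximating the dominant eigenvectors, or fixed points, of a row transfer matrix with matrix product states (MPS).
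For a non-Hermitian transfer matrix the left and right fixed points differ.
One can then truncate each according to its own entanglement, or truncate both with a double-sided reduced density matrix, as in biorthogonal methods~\cite{wang,fishman}.

Tang, Verstraete, and Haegeman~\cite{tvh} showed numerically that a gauge transformation can suppress the entanglement of the fixed points and thereby spoil the contraction.
Subsequent work has addressed gauge transformations on single bonds, by imposing the minimal canonical form~\cite{mcf,gauging} or by making the contraction gauge equivariant~\cite{mpbp}.
Such local transformations leave the double-sided spectrum unchanged.

Nonlocal transformations are less well understood.
The triangular Ising antiferromagnet has two transfer matrices, of which only the normal one gives convergent MPS calculations~\cite{vanhecke}.
Reference~\cite{tvh} interpolated between them with a matrix product operator (MPO) of bond dimension two.
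Along this path, the double-sided eigenvalues were seen to leave the positive axis and the entropy to become negative.
It was left open whether the entropy remains logarithmic, and what its negative values mean.

In this paper, we derive the leading asymptotics of the single-sided and double-sided entropies along the whole path, with the fixed points taken exactly on a ring.
We start from the free-fermion solution of Nourhani, Crespi, and Lammert~\cite{ncl}, which includes the left and right eigenvectors.
The Fermi points of this solution are exceptional points.
For related non-Hermitian chains, Xiao and Ryu~\cite{xiao} found from a low-energy expansion and numerics that an exceptional point contributes no logarithm to the single-sided entropy.
Our single-sided result proves this for the present model and gives the dependence on $\tau$.
Negative double-sided entropies with $c=-2$ are known from numerical and field-theoretic studies of chains with exceptional points~\cite{chang,tu,lee,chou}, including a chain with a single impurity~\cite{impurity}.
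The dimer model is also known to have both a $c=1$ and a $c=-2$ description~\cite{dimer}.
To our knowledge, it has not been shown before that a gauge transformation converts one entanglement law into the other.
The crossover between them, its complex spectrum, and the proof also appear to be new.

The paper proceeds as follows.
Section~\ref{sec:rdm} defines the density matrices and states the results.
Section~\ref{sec:tm} constructs the fixed points.
Sections~\ref{sec:double} and \ref{sec:single} treat the double-sided and single-sided density matrices, and Sec.~\ref{sec:end} concludes.

\section{Reduced density matrices}\label{sec:rdm}

We consider periodic rows of $L$ spins $\sigma_j=\pm1$ and the transfer matrices
\begin{equation}
\langle\sigma'|\calT(\eps)|\sigma\rangle=\prod_j\bigl[1-\delta(\sigma_j,\sigma_{j+1},\sigma'_j)\bigr]\,\eps^{\delta(\sigma'_j,\sigma'_{j+1},\sigma_{j+1})},\qquad \eps=e^{-4\tau}\in[0,1],
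\end{equation}
where $\delta$ is one if its three arguments agree and zero otherwise.
The normal transfer matrix of Ref.~\cite{tvh} is $\calT_1=\calT(0)$, and the non-normal one is $\calT_2=\calT(1)$.
As verified below,
\begin{equation}\label{eq:gauge}
\calT(\eps)=\mathcal P\,\calT_2\,\mathcal P^{-1},\qquad \mathcal P=\exp\Bigl(-\tau\sum_j\sigma^z_j\sigma^z_{j+1}\Bigr).
\end{equation}
All these matrices have the same eigenvalues.
They are nonnegative and commute with the global spin flip, so the Perron eigenvalue occurs in the flip-symmetric sector.
We denote the fixed points in that sector by $|\psi^{\rm R}\rangle$ and $\langle\psi^{\rm L}|$.

Let $\calA$ consist of the spins $1,\dots,\ell$, where $\delta_0L\le\ell\le(1-\delta_0)L$ for a fixed $\delta_0>0$.
The single-sided entropies $S^\RR$ and $S^\LL$ are the von Neumann entropies of $\calA$ in the normalized fixed points.
The double-sided reduced density matrix is
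\begin{equation}
\rho^\LR=\operatorname{Tr}_{\calA^c}\frac{|\psi^{\rm R}\rangle\langle\psi^{\rm L}|}{\langle\psi^{\rm L}|\psi^{\rm R}\rangle}.
\end{equation}
Following Refs.~\cite{tu,tvh}, its entropy is $S^\LR=-\sum_i\varrho_i\ln|\varrho_i|$, where $\varrho_i$ are its eigenvalues.
We will see that there are complex numbers $\nu_1,\dots,\nu_\ell$ such that the $\varrho_i$ are the $2^\ell$ products containing one factor $\nu_j$ or $1-\nu_j$ for each $j$.

\begin{theorem}\label{thm:single}
Let $N=\min(L,e^{4\tau})$.
Both $S^\RR$ and $S^\LL$ are at most $C(1+\ln N)$, with $C$ depending only on $\delta_0$.
As $N\to\infty$, both equal $[\frac13+o(1)]\ln N$.
\end{theorem}

\begin{theorem}\label{thm:double}
Let $a=\min(1,4\tau/\ln L)$ and $\theta=\pi(1-a)$.
Let $\varphi(\nu)$ be a continuous function of $y=\nu(1-\nu)\in\mathbb C$ that is $O(|y|^{3/4})$ at zero and $O(\ln|y|)$ at infinity.
Then, as $L\to\infty$, uniformly in $\ell$ and in $\tau\in[0,\infty]$,
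\begin{equation}\label{eq:law}
\sum_{j=1}^\ell\varphi(\nu_j)=\frac{\ln L}{\pi^2}\int_{-\infty}^{\infty}\varphi\Bigl(\frac1{1+e^{E+i\theta}}\Bigr)dE+o(\ln L).
\end{equation}
In particular,
\begin{equation}\label{eq:SLR}
S^\LR=\Bigl[\frac13-(1-a)^2\Bigr]\ln L+o(\ln L),\qquad \sum_i|\varrho_i|=L^{(1-a)^2/2+o(1)}.
\end{equation}
\end{theorem}

The gauge transformation thus adds an imaginary part $\pm\theta$ to the entanglement energies $E$.
If we write $S^\LR\simeq(c_{\rm eff}/3)\ln L$, then $c_{\rm eff}=1-3(1-a)^2$.
This equals $1$ for $L\le e^{4\tau}$ and tends to $-2$ at every fixed finite $\tau$.

\section{Analysis of the transfer matrices}\label{sec:tm}

\subsection{Fixed points}

We first rederive the solution of Ref.~\cite{ncl} in the form we need.
Let $n_x=(1-\sigma_x\sigma_{x+1})/2$ mark the domain walls.
The flip-symmetric sector is spanned by the configurations with an even number of walls.
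In one step, $\sigma'_x$ equals $-\sigma_x$ or $-\sigma_{x+1}$, so a wall at $x$ moves to $x$ or $x-1$.
Two walls landing on the same site annihilate, and this happens exactly at the triangles carrying a factor $\eps$.
Since $\mathcal P\propto\exp(2\tau\sum_xn_x)$, Eq.~\eqref{eq:gauge} follows.

We represent the walls by fermions with $c_{x+L}=-c_x$.
A step is specified by the disjoint adjacent pairs that annihilate and by a collision-free move of the other walls.
Hence
\begin{equation}
\calT(\eps)=\calT(0)\exp\Bigl(\eps\sum_xc_{x+1}c_x\Bigr),
\end{equation}
where $\calT(0)$ is the second quantization of $c_x^\dagger\mapsto c_x^\dagger+c_{x-1}^\dagger$.
Put $c_k^\dagger=L^{-1/2}\sum_xe^{ikx}c_x^\dagger$ with $e^{ikL}=-1$, and define
\begin{equation}
h=1+2\cos k,\qquad w=|h|,\qquad \Gamma=\operatorname{sgn}h,\qquad \gamma=2\eps\sin k .
\end{equation}
The Fermi points are $\pm k_F=\pm2\pi/3$.
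The function $w$ is comparable to the distance from them, which is at least $\pi/(3L)$ for every allowed $k$.

The transfer matrix factorizes over the pairs $(k,-k)$.
On the empty state $|0\rangle$ and the state $|2\rangle=ic_k^\dagger c_{-k}^\dagger|0\rangle$, it acts as
\begin{equation}\label{eq:block}
\begin{pmatrix}1&\gamma\\0&1+h\end{pmatrix}.
\end{equation}
The singly occupied states have eigenvalues of modulus $\sqrt{1+h}$, and the mode $k=\pi$, if present, has eigenvalue zero when occupied.
The dominant eigenvalue is therefore simple, and the fixed points are the products over $0<k<\pi$ of
\begin{equation}\label{eq:fp}
\begin{array}{lll}
h>0:&|\psi^{\rm R}_k\rangle=|2\rangle+(\gamma/h)|0\rangle,&\langle\psi^{\rm L}_k|=\langle2|,\\[2pt]
h<0:&|\psi^{\rm R}_k\rangle=|0\rangle,&\langle\psi^{\rm L}_k|=\langle0|-(\gamma/h)\langle2|.
\end{array}
\end{equation}
Their overlap is one, and the double-sided correlators are
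\begin{equation}\label{eq:corr}
2\langle c_k^\dagger c_k\rangle-1=\Gamma,\qquad\langle c_kc_{-k}\rangle=0,\qquad\langle c_k^\dagger c_{-k}^\dagger\rangle=-i\gamma/w .
\end{equation}

The single-sided correlators are encoded in the symbol $G=2\langle c_k^\dagger c_k\rangle-1+2i\langle ic_kc_{-k}\rangle$.
By Eq.~\eqref{eq:fp},
\begin{equation}\label{eq:G}
G=\Gamma\,\frac{h+i\gamma}{h-i\gamma}\ \text{ on one arc},\qquad G=\Gamma\ \text{ on the other}.
\end{equation}
The first arc is $h>0$ for the right fixed point and $h<0$ for the left one.
For $\eps>0$, $G$ is continuous and takes a common value $G_F=\pm1$ at the two Fermi points.
For $\eps=0$ we set $G_F=1$.
Since $|h-i\gamma|$ is comparable to $w+\eps$, away from the Fermi points we have
\begin{equation}\label{eq:Gbounds}
|G-G_F|\le\frac{Cw}{w+\eps},\qquad |\partial_k^j(G-\Gamma)|\le\frac{C\eps}{(w+\eps)^{j+1}}\quad(j=0,1,2).
\end{equation}

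\subsection{Correlations across a cut}

We identify a sequence $f$ on the ring with $f(z)=\sum_xf_xz^x$, evaluated at the allowed points $z=e^{ik}$.
Functions of $k$ then act as multiplication operators, and $z$ is the unitary shift.
We write $\av$ for the average over the allowed momenta and $\|\cdot\|_1$ for the trace norm.
The next estimate adapts the M\"obius invariance of trace-class Hankel operators~\cite{peller} to a finite ring.

\begin{lemma}\label{lem:trace}
If $\Pi$ projects onto an interval of sites, then $\|[\Pi,G]\|_1\le C(1+\ln N)$.
In particular, $\|[\Pi,\Gamma]\|_1\le C\ln L$.
\end{lemma}

\begin{proof}
For $|\alpha|<1$, the operator $m=(z-\alpha)/(1-\bar\alpha z)$ is unitary.
The commutator $[\Pi,m]$ has the same rank as $[\Pi,z]$, which is at most two.
Thus $\|[\Pi,m^n]\|_1\le4|n|$.
Expanding a function $\tilde F$ on the circle in a Fourier series gives $\|[\Pi,\tilde F(m)]\|_1\le C\|\tilde F''\|_\infty$.

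Let $F$ be supported within distance $2r$ of a point $\zeta$ of the circle, with $r\le1/2$.
Take $\alpha=(1-r)\zeta$ and write $F=\tilde F\circ m$.
On the support, $|m'|$ is comparable to $1/r$ and $m''=O(r^{-2})$.
Hence $\|[\Pi,F]\|_1\le C(r\|F'\|_\infty+r^2\|F''\|_\infty)$.

Now split $G-G_F$, by a smooth partition of unity, into pieces at dyadic distances $r$ from the Fermi points and a remainder of bounded $C^2$ norm.
By Eq.~\eqref{eq:Gbounds}, the piece at distance $r$ contributes at most $C\min(1,r/\eps)$.
Pieces with $2r<\pi/(3L)$ vanish at all allowed momenta.
Summing proves the bound, and $\eps=0$ gives the last statement.
\end{proof}

\section{Effect of gauge transformation: double-sided density matrix}\label{sec:double}

The spectrum of $\rho^\LR$ is given by the zeros of a determinant, as in the Hermitian case~\cite{jin}.
We factor this determinant into a gauge-independent Toeplitz part and a $2\times2$ boundary part.
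We then show that the boundary part grows as a power of $L$, and so changes the zero distribution at leading order.

\subsection{Setup of the calculation}

The flip-invariant operators on $\calA$ are generated by
\begin{equation}
\sigma^x_j=(c^\dagger_{j-1}-c_{j-1})(c_j^\dagger+c_j),\qquad\sigma_j^z\sigma^z_{j+1}=(c_j^\dagger+c_j)(c_j^\dagger-c_j).
\end{equation}
They form the even Clifford algebra of the $2\ell$-dimensional space $W$ spanned by $c_x^\dagger,c_x$ with $0<x<\ell$, together with $c_0^\dagger-c_0$ and $c_\ell^\dagger+c_\ell$.
Both fixed points are flip invariant, so $\rho^\LR$ belongs to this algebra.
It is Gaussian by Wick's theorem for nonorthogonal states~\cite{balian}.

On $W$, define the forms $\Omega(\xi',\xi)=\langle[\xi',\xi]\rangle$ and $B(\xi',\xi)=\{\xi',\xi\}$, and let $\pm\lambda_j$ be the roots of $\det(\Omega-\lambda B)$.
Then $\rho^\LR$ has the product spectrum described in Sec.~\ref{sec:rdm}, with $\nu_j=(1+\lambda_j)/2$~\cite{peschel}.
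For generic $\Omega$ this follows by a complex orthogonal reduction to $2\times2$ blocks, and in general it follows by continuity.

Let $V$ be the space of sequences supported on $\{0,\dots,\ell\}$, and let $\partial f=(f_0,f_\ell)$.
Let $V^\circ\subset V$ be the kernel of $\partial$.
Then $W$ consists of the operators $\xi=\sum_x(f_xc_x^\dagger+g_xc_x)$ with $f,g\in V$ and $\partial g=J\partial f$, where $J=\operatorname{diag}(-1,1)$.
We use the bilinear form $(f,g)=\sum_xf_xg_x=\av f(1/z)g(z)$ and the antisymmetric operator $D=z^{-1}-z$.
Equation~\eqref{eq:corr} gives
\begin{equation}\label{eq:pencil}
(\Omega-\lambda B)(\xi',\xi)=\bigl(f',(\Gamma-\lambda)g\bigr)-\bigl(g',(\Gamma+\lambda)f\bigr)+2\eps\,(f',Dw^{-1}f).
\end{equation}

Let $\Gamma^\circ$ be the compression of $\Gamma$ to $V^\circ$, a Hermitian contraction.
For $\lambda\notin[-1,1]$, define
\begin{equation}
\calK_\lambda=\{f\in V:\ (g,(\Gamma+\lambda)f)=0\text{ for all }g\in V^\circ\}.
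\end{equation}
Since $\Gamma^\circ+\lambda$ is invertible, $\partial:\calK_\lambda\to\mathbb C^2$ has an inverse $\Phi_\lambda$.
Its Euclidean norm is at most $1+1/\operatorname{dist}(\lambda,[-1,1])$.
With $\Sigma_\lambda=\Phi_\lambda^T(\Gamma+\lambda)\Phi_\lambda$, we have
\begin{equation}\label{eq:schur}
(g,(\Gamma+\lambda)f)=(\partial g)^T\Sigma_\lambda\,\partial f\qquad(g\in V,\ f\in\calK_\lambda).
\end{equation}

We add interior vectors to the two boundary basis vectors of $W$, so that $f\in\calK_\lambda$ in the columns of Eq.~\eqref{eq:pencil} and $f'\in\calK_{-\lambda}$ in the rows.
This does not change the determinant.
Order the columns as (interior $f$, boundary, interior $g$) and the rows as (interior $g'$, boundary, interior $f'$).
The matrix is then block triangular, with diagonal blocks $-(\Gamma^\circ+\lambda)$, $Q$, and $\Gamma^\circ-\lambda$, where
\begin{equation}
Q=Q_0+\eps Q_1,\qquad Q_0=\Sigma_{-\lambda}J-J\Sigma_\lambda,\qquad Q_1=2\Phi_{-\lambda}^TDw^{-1}\Phi_\lambda .
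\end{equation}
Introduce $t=1/(1-\lambda^2)$ and the polynomials
\begin{equation}
q(t)=\prod_{j=1}^\ell\bigl[1-t(1-\lambda_j^2)\bigr],\qquad q^\circ(t)=\det\bigl[1-t(1-(\Gamma^\circ)^2)\bigr].
\end{equation}
Since $|\det B|=4$, we obtain the exact factorization
\begin{equation}\label{eq:factor}
|q(t)|=\tfrac14|t|\,|q^\circ(t)|\,|\det Q|.
\end{equation}

\subsection{The Toeplitz factor}

Define $\beta$ by $e^{2\pi i\beta}=(\lambda+1)/(\lambda-1)$ and $b:=|\operatorname{Re}\beta|<1/2$.
Then $t=\sin^2\pi\beta$, and $b>0$ exactly when $\lambda$ is not real.

On the infinite chain, the symbol $\Gamma+\lambda$ has two jumps with Fisher--Hartwig parameters $\pm\beta$.
For $b<1/2$, the Fisher--Hartwig theorem~\cite{dik} states that its $n\times n$ Toeplitz determinant is asymptotic to a nonzero constant times $[(\lambda+1)^{2/3}(\lambda-1)^{1/3}]^n\,n^{-2\beta^2}$.

On the ring, the entry of $\Gamma+1$ at separation $d$ is $2\sin(k_F'd)/[L\sin(\pi d/L)]$, where $k_F'=k_F+\eta/L$ with $|\eta|\le\pi$.
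It differs from the infinite-chain entry by
\begin{equation}\label{eq:ring}
\frac2L\operatorname{Im}\bigl[e^{ik_Fd}\phi(d/L)\bigr],\qquad\phi(s)=\frac{e^{i\eta s}}{\sin\pi s}-\frac1{\pi s}.
\end{equation}
The function $\phi$ is smooth on $|s|\le1-\delta_0$, uniformly in $\eta$.
Extend it to a smooth periodic function and expand it in a Fourier series.
Each term gives rank-one matrices of bounded norm, so the matrix \eqref{eq:ring} on $V^\circ$ has bounded trace norm.
A Hermitian perturbation $X$ changes $\ln|\det(\Gamma^\circ\pm\lambda)|$ by at most $\|X\|_1/|\operatorname{Im}\lambda|$.
Multiplying the determinants at $\pm\lambda$ therefore gives, for nonreal $\lambda$,
\begin{equation}\label{eq:q0}
\ln|q^\circ(t)|=-4\operatorname{Re}(\beta^2)\ln L+O(1).
\end{equation}

The eigenvalues of $1-(\Gamma^\circ)^2$ are the squares of the singular values $\mu_j$ of the block of $\Gamma$ between $V^\circ$ and its complement.
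Using $\ln(1+x^2)\le x$ and Lemma~\ref{lem:trace}, we find for all $t$ that
\begin{equation}\label{eq:q0bound}
\ln|q^\circ(t)|\le\sqrt{|t|}\sum_j\mu_j\le C\sqrt{|t|}\,\ln L .
\end{equation}

\subsection{The boundary factor}

We use the weighted norm $\|f\|_*^2=\av(|f|^2/w)$ and the bilinear form $[f',f]=(f',w^{-1}f)$.
We write $X\lesssim Y$ if $X\le(\ln L)^CY$ for large $L$, with $C$ independent of $L$ and $\ell$.
Note that $\av w^{-p}\lesssim L^{p-1}$ for $p\ge1$.

\begin{lemma}\label{lem:WH}
For $f\in\calK_\lambda$ we have $\|f\|_*\lesssim L^b|\partial f|$, uniformly on compact sets of $\lambda\notin[-1,1]$.
For nonreal $\lambda$ we also have $L^b|\partial f|\lesssim\|f\|_*$.
\end{lemma}

\begin{proof}
Let $\omega=e^{ik_F}$ and $\chi(z)=(1-\bar\omega z)^\beta(1-\omega z)^{-\beta}$.
For $0<x<2\pi$ we have $\ln(1-e^{ix})-\ln(1-e^{-ix})=i(x-\pi)$.
This gives the Wiener--Hopf factorization
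\begin{equation}\label{eq:WH}
\Gamma+\lambda=\kappa\,\chi(z)\chi(1/z),\qquad\kappa=(\lambda-1)e^{2i\beta k_F}.
\end{equation}
Near one Fermi point $|\chi|$ is comparable to $w^b$, and near the other to $w^{-b}$.

We need polynomial approximations to functions $F$ that are constant multiples of $z^n(1-\omega z)^\alpha(1-\bar\omega z)^{\alpha'}$ with $n\in\{0,1\}$.
Let $r=1-(\ln L)^2/L$ and $M=\lfloor\delta_0L/2\rfloor$.
Let $\hat F$ be the Taylor polynomial of $F(rz)$ of degree $M$.
Then $\hat F(0)=F(0)$, and at all allowed momenta
\begin{equation}\label{eq:approx}
|\hat F-F|\lesssim|F|/(Lw).
\end{equation}
Indeed, the Taylor coefficients of $F$ grow at most polynomially, so the discarded tail is smaller than any power of $L$.
Where $w\ge1-r$, integrating $F'/F$ along the radius gives $F(rz)/F(z)=1+O((1-r)/w)$.
Elsewhere, this ratio and $Lw$ are both $\lesssim1$.

\emph{Upper bound.}
Let $p_\pm$ be the approximations of $\chi^{\pm1}$, and let $f=\Phi_\lambda(1,0)$.
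Since $\partial p_-=(1,0)$, the difference $f-p_-$ lies in $V^\circ$.
The sequence $p_+(1/z)$ is supported on $\{-M,\dots,0\}$, which does not meet the interior sites.
Hence $(\Gamma^\circ+\lambda)(f-p_-)$ is the restriction to those sites of
\[
R=\kappa p_+(1/z)-(\Gamma+\lambda)p_-(z).
\]
By Eqs.~\eqref{eq:WH} and \eqref{eq:approx}, $|R|\lesssim w^{-b-1}/L$.
Therefore the Euclidean norm obeys $\|f-p_-\|^2\lesssim L^{-2}\av w^{-2b-2}\lesssim L^{2b-1}$.
Since $1/w\le CL$, we get $\|f-p_-\|_*^2\lesssim L^{2b}$.
Also $\|p_-\|_*^2\lesssim\av w^{-2b-1}\lesssim L^{2b}$.
The reflection $x\mapsto\ell-x$ gives the same bound for $\Phi_\lambda(0,1)$.
All constants are locally uniform in $\lambda$.

\emph{Lower bound.}
Let $\zeta\in\{\omega,\bar\omega\}$ be the point where $1/\chi$ vanishes, and set
\[
F_1(z)=\frac{z}{\kappa\chi(z)(z-\zeta)},\qquad F_2(z)=\frac{\chi(z)}{1-\zeta z}.
\]
Then $F_1(0)=0$, $F_2(0)=1$, and $(\Gamma+\lambda)F_1(z)=F_2(1/z)$.
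Moreover, $|F_1|\le Cw^{b-1}$ at both Fermi points, because $-b>b-1$.
Since $\hat F_1\in V^\circ$, every $f\in\calK_\lambda$ satisfies
\[
f_0=(R',f),\qquad R'=\hat F_2(1/z)-(\Gamma+\lambda)\hat F_1(z).
\]
Equation~\eqref{eq:approx} gives $|R'|\lesssim w^{b-2}/L$, so $\av(w|R'|^2)\lesssim L^{-2b}$.
The Cauchy--Schwarz inequality yields $|f_0|\lesssim L^{-b}\|f\|_*$.
Reflection gives the same bound for $f_\ell$.
\end{proof}

\begin{lemma}\label{lem:Q}
Fix a nonreal $\lambda$.
Then $\|Q_0\|=O(1)$ and $|\det Q_0|\ge4(\operatorname{Im}\lambda)^2$.
Both singular values of $Q_1$ are $L^{2b+o(1)}$.
\end{lemma}

\begin{proof}
The bound on $\|Q_0\|$ follows from the Euclidean bound on $\Phi_{\pm\lambda}$.
By reflection symmetry, $\Sigma_\lambda$ has eigenvectors $v_\pm=(1,\pm1)/\sqrt2$, with eigenvalues $\Sigma^\pm_\lambda$.
Taking $f=\Phi_\lambda v_\pm$ and $g=\bar f$ in Eq.~\eqref{eq:schur} gives
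\[
\operatorname{Im}\Sigma_\lambda^\pm/\operatorname{Im}\lambda=\|f\|^2\ge1 .
\]
The matrix $J$ exchanges $v_+$ and $v_-$ up to sign.
Thus $|\det Q_0|=|\Sigma^+_\lambda-\Sigma^-_{-\lambda}|\,|\Sigma^-_\lambda-\Sigma^+_{-\lambda}|\ge4(\operatorname{Im}\lambda)^2$.

For $Q_1$, by Lemma~\ref{lem:WH} it suffices to show that the form $[f',Df]$ on $\calK_{-\lambda}\times\calK_\lambda$ has singular values bounded above and below in the norm $\|\cdot\|_*$.
The upper bound follows from $|D|\le2$.
We prove the lower bound in three steps.

(i) \emph{The form $[f',f]$ is uniformly nondegenerate.}
Let $Z$ be the compression of $\Gamma$ to $V$ in the weighted inner product.
It is a real Hermitian contraction.
Let $\calK$ be the weighted orthogonal complement of $hV^\circ$ in $V$.
For $g\in V^\circ$ we have $(g,(\Gamma+\lambda)f)=[hg,(1+\lambda\Gamma)f]$.
Therefore $\calK_{\pm\lambda}=(1\pm\lambda Z)^{-1}\calK$, and the operators $1\pm\lambda Z$ and their inverses are uniformly bounded.
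For $u\in\calK$, choose $f=(1+\lambda Z)^{-1}u$ and $f'=(1-\lambda Z)^{-1}\bar u$.
Then
\[
[f',f]=\langle u,(1-\lambda^2Z^2)^{-1}u\rangle_* .
\]
The segment $\{1-\lambda^2x:0\le x\le1\}$ avoids zero.
It therefore lies in a half-plane at positive distance from zero, and so does the set of its reciprocals.
Hence $|[f',f]|\ge c\|u\|_*^2$ with $c>0$ independent of $L$.

(ii) \emph{The operator $D$ almost preserves $\calK_\lambda$.}
Let $f\in\calK_\lambda$ with $\|f\|_*=1$.
By Lemma~\ref{lem:WH}, $|\partial f|=o(1)$.
The sequence $\tilde f=Df-f_0h+f_\ell hz^\ell$ belongs to $V$, and $\|\tilde f-Df\|_*=o(1)$.
For $g\in V^\circ$, Eq.~\eqref{eq:schur} gives
\[
[hg,(1+\lambda\Gamma)Df]=-(Dg,(\Gamma+\lambda)f)=-(g_1,-g_{\ell-1})\,\Sigma_\lambda\,\partial f .
\]
The numbers $g_1$ and $g_{\ell-1}$ are the end coefficients of $hg$, so each is at most $\sqrt3\|hg\|_*$ in modulus.
Thus the component of $(1+\lambda Z)\tilde f$ in $hV^\circ$ is $o(1)$.
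Removing it gives an $f^\sharp\in\calK_\lambda$ with $\|Df-f^\sharp\|_*=o(1)$.

(iii) \emph{The operator $D$ is bounded below on $\calK_\lambda$.}
We have $|D|^2=3+2h-h^2\ge3-3w$ and $\|f\|\le C|\partial f|=o(1)$.
Hence $\|Df\|_*^2\ge3-3\|f\|^2=3-o(1)$.

For large $L$ we therefore have $\|f^\sharp\|_*\ge1$.
Applying (i) to $f^\sharp$ gives a unit vector $f'\in\calK_{-\lambda}$ with $|[f',Df]|$ bounded below, as required.
\end{proof}

\subsection{Spectrum and entropy}

We now prove Theorem~\ref{thm:double}.
The integral in Eq.~\eqref{eq:law} is continuous in $\theta$ by dominated convergence.
Uniformity therefore follows if we treat every sequence $(L,\ell,\tau)$ along which $a$ converges.
We keep the name $a$ for the limit.

Fix a nonreal $\lambda$.
If $2b<a$, then $\eps Q_1\to0$.
If $2b>a$, then $\eps=L^{-a+o(1)}$, and both singular values of $\eps Q_1$ dominate $\|Q_0\|$.
Lemma~\ref{lem:Q} and Eqs.~\eqref{eq:factor} and \eqref{eq:q0} give, for almost every $t$,
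\begin{equation}\label{eq:potential}
U_L(t):=\frac{\ln|q(t)|}{\ln L}\longrightarrow U(t)=-4\operatorname{Re}(\beta^2)+2\max(0,2b-a).
\end{equation}

To control the tails of the spectrum, let $m_L(r)$ be the mean of $\max(U_L,0)$ over the circle $|t|=r$.
We claim that
\begin{equation}\label{eq:growth}
m_L(r)\le C\sqrt r\quad(r\ge1),\qquad\limsup_{L\to\infty}m_L(r)\le C\sqrt r\quad(r<1).
\end{equation}
The factor $q^\circ$ is covered by Eq.~\eqref{eq:q0bound}.
For $r\ge1$ we use $\|Q\|\le CL(1+|\operatorname{Im}\lambda|^{-1})^2$ and $|\operatorname{Im}\lambda|\ge|\sin\arg t|/(3r)$.
The logarithm of this bound has mean $O(\ln L+\ln r)$.
For $r<1$, the circle corresponds to a compact set of $\lambda\notin[-1,1]$, on which $2b\le|\sin\pi\beta|=\sqrt r$.
Lemma~\ref{lem:WH} then gives $\|Q\|\lesssim L^{\sqrt r}$ on the circle.
This proves Eq.~\eqref{eq:growth}.

The functions $U_L$ are subharmonic and satisfy $U_L(0)=0$.
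By Eq.~\eqref{eq:growth} and the Poisson inequality, they are locally uniformly bounded above.
Such a family is relatively compact in $L^1_{\rm loc}$~\cite{hormander}, so Eq.~\eqref{eq:potential} holds in $L^1_{\rm loc}$.
The zeros of $q$ are $t_j=1/[4\nu_j(1-\nu_j)]$, where modes with $\nu_j\in\{0,1\}$ are omitted and contribute nothing.
Their counting measure, divided by $\ln L$, therefore converges to $\Delta U/2\pi$ against compactly supported continuous functions.

To compute this measure, write $\beta=b+iy$.
The map $t=\sin^2\pi\beta$ sends the strip $0<b<1/2$ conformally onto the plane slit along $(-\infty,0]$ and $[1,\infty)$.
In the strip,
\[
U=4y^2-4b^2+\max(0,4b-2a).
\]
This function is continuous in $t$, and it is harmonic except on the line $b=a/2$ and possibly on the slits.
For $0<a<1$, the derivative $\partial_bU$ jumps by $4$ on that line and vanishes at both edges of the strip.
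For $a=0$ or $a=1$, the inward derivative is $4$ at the edge $b=a/2$ and zero at the other edge.
In every case, $\Delta U/2\pi$ is the image of $(2/\pi)\,dy$ on the line $\beta=a/2+iy$.
With $E=2\pi y$, this is the measure $dE/\pi^2$ on the curve $t=\cosh^2[(E+i\theta)/2]$, which is the measure in Eq.~\eqref{eq:law}.

It remains to allow test functions without compact support in $t$.
Jensen's formula gives $\sum_{|t_j|<r}\ln(r/|t_j|)\le m_L(r)\ln L$.
For $r\ge1$, there are thus at most $C\sqrt r\ln L$ zeros with $|t_j|\le r$, and a dyadic sum gives
\[
\sum_{|t_j|>r}|t_j|^{-3/4}\le Cr^{-1/4}\ln L .
\]
For small fixed $r$, Jensen's formula at radius $er$ gives
\[
\sum_{|t_j|\le r}\bigl(1-\ln|t_j|\bigr)\le(1-\ln r)\bigl[C\sqrt r+o(1)\bigr]\ln L .
\]
After division by $\ln L$, the first tail vanishes as $r\to\infty$ and the second as $r\to0$.
This proves Eq.~\eqref{eq:law}.

Finally, we evaluate the two sums in Eq.~\eqref{eq:SLR}.
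The matrix $\rho^\LR$ is real, so $S^\LR$ is real.
The product form of the spectrum then gives $S^\LR=\sum_jH(\nu_j)$, with the admissible test function
\begin{equation}
H(\nu)=-\operatorname{Re}(\nu)\ln|\nu|-\operatorname{Re}(1-\nu)\ln|1-\nu|.
\end{equation}
At $\nu=1/(1+e^{E+i\theta})$ this function is even in $E$.
For $E>0$ it equals
\[
E\operatorname{Re}\nu+\ln|1+e^{-E-i\theta}|=\sum_{n\ge1}(-1)^{n+1}\Bigl(E+\frac1n\Bigr)e^{-nE}\cos n\theta .
\]
Since $\sum_{n\ge1}(-1)^{n+1}n^{-2}\cos n\theta=\pi^2/12-\theta^2/4$, its integral over the real line is $\pi^2/3-\theta^2$.

Similarly, $\ln\sum_i|\varrho_i|=\sum_j\ln(|\nu_j|+|1-\nu_j|)$.
On the curve, this test function equals $\ln(1+e^{-|E|})-\ln|1+e^{-|E|+i\theta}|$, whose integral is $\theta^2/2$.
This completes the proof of Theorem~\ref{thm:double}.

\subsection{Discussion}

The negative entropy has a simple interpretation.
At fixed finite $\tau$, the limiting spectrum has $\theta=\pi$.
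Up to $\nu\leftrightarrow1-\nu$, each mode then has $\nu=-n$, where $n=1/(e^{|E|}-1)$ is a Bose occupation number, and
\begin{equation}
H(-n)=-\bigl[(1+n)\ln(1+n)-n\ln n\bigr].
\end{equation}
Each mode contributes minus the entropy of a boson.
The level density is the same as at $\theta=0$, and the integrated Bose entropy is twice the Fermi one.
This accounts for the value $-2$.

The effect comes from the two boundary operators in $W$.
If we instead reduce to the walls $1,\dots,\ell-1$, the characteristic polynomial is $q^\circ$, and the spectrum is exactly independent of $\tau$.
This is expected, since $\mathcal P$ is a local gauge transformation in the wall variables.
The spin flips at the ends of $\calA$ couple the spectrum to the singular correlator in Eq.~\eqref{eq:corr}.
The singularity is visible even on a single spin, for which
\begin{equation}
\langle\sigma^x_j\rangle=\av(\Gamma\cos k)+2\eps\av\frac{\sin^2k}{w}=\frac{\sqrt3}{\pi}(1+\eps\ln L)+O(\eps+1/L).
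\end{equation}
Hence the double-sided density matrix of one spin has no thermodynamic limit at any finite $\tau$.

\section{Effect of gauge transformation: single-sided density matrices}\label{sec:single}

We now prove Theorem~\ref{thm:single}.
Each normalized fixed point is a pure Gaussian state.
Its Majorana covariance matrix is orthogonal, and the entries of its symbol are linear combinations of $\operatorname{Re}G$ and $\operatorname{Im}G$.
Let $\mu_j\in[0,1]$ be the singular values of the block connecting $W$ to the remaining Majorana operators.
The entropy is~\cite{peschel}
\begin{equation}
S=\frac12\sum_je(\mu_j),\qquad e(\mu)=H\Bigl(\frac{1+\sqrt{1-\mu^2}}2\Bigr).
\end{equation}
With $\lambda=\sqrt{1-\mu^2}$ we have $e(0)=0$ and $0\le e'(\mu)=\mu\operatorname{artanh}(\lambda)/\lambda\le C\sqrt\mu$.

We use Mirsky's inequality~\cite{mirsky}: the $\ell^p$ distance between the ordered singular values of two matrices is at most the Schatten $p$-norm of their difference.
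Moving the two boundary Majorana operators across the cut changes the block by $O(1)$ in trace norm, and so changes $S$ by $O(1)$.
We may therefore cut between wall sites.
Lemma~\ref{lem:trace} then gives $\sum_j\mu_j\le C(1+\ln N)$, which proves the upper bound.

For the coefficient, let $n=\lfloor\min(1/\eps,\delta_0L/4)\rfloor$, which is comparable to $N$.
Let $Y_n$ be the block that has the infinite-chain entries of the $\eps=0$ state for pairs of sites at distance $d\le n$, and zeros elsewhere.
Up to zero rows and columns, it depends only on $n$.
We claim that the actual block differs from $Y_n$ by $O(1)$ in Hilbert--Schmidt norm.

At most $2d$ pairs at distance $d$ straddle the cuts.
Writing $G_d=\av(Gz^{-d})$, we have three contributions to bound.
\begin{enumerate}
\item For $|d|\le n$, Eq.~\eqref{eq:Gbounds} gives $\sum|d|\,|G_d-\Gamma_d|^2\le n\av|G-\Gamma|^2\le Cn\eps\le C$.
\item For $|d|\le n$, Eq.~\eqref{eq:ring} shows that $\Gamma_d$ is within $O(1/L)$ of its infinite-chain value. This contributes $O(n^2/L^2)$.
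\item For $n<|d|\le L/2$, there are two cases. If $n=\lfloor\delta_0L/4\rfloor$, the bounded variation of $G$ gives $|G_d|\le C/|d|$, so $\sum|d||G_d|^2=O(1)$. Otherwise $n=\lfloor1/\eps\rfloor$. Parseval's identity for the differences of $G$ at neighboring momenta then gives $\sum d^2|G_d|^2\le C\int|G'|^2dk\le C/\eps$, so $\sum|d||G_d|^2\le C/(n\eps)=O(1)$.
\end{enumerate}

The same estimates, with the same $n$, apply to half of a ring of length $8n$ at $\eps=0$.
Let $\mu_j'$ be the singular values for that system.
Mirsky's inequality gives $\sum_j(\mu_j-\mu_j')^2=O(1)$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:trace},
\begin{equation}
|S-S'|\le C\sum_j|\mu_j-\mu_j'|\sqrt{\mu_j+\mu_j'}\le C\sqrt{1+\ln N}.
\end{equation}
At $\eps=0$ the two fixed points coincide, so Theorem~\ref{thm:double} gives $S'=[\frac13+o(1)]\ln n$.
This proves Theorem~\ref{thm:single}.

The proof also applies in the wall variables.
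There it gives an example of a local gauge transformation that changes the single-sided entropy by exactly $\frac43$ per unit of $\tau$, to leading order for large $\tau$ and $L\ge e^{4\tau}$, while preserving the double-sided spectrum.

\section{Conclusion and Outlook}\label{sec:end}

We have replaced the numerical observations of Ref.~\cite{tvh} on the triangular Ising antiferromagnet by asymptotic laws that hold along the entire gauge path.
The gauge transformation introduces a length $e^{4\tau}$ that does not appear in the eigenvalues of the transfer matrix.
Beyond this length, the single-sided entropies saturate, while the double-sided entanglement energies become complex and $c_{\rm eff}$ moves from $1$ to $-2$.
The double-sided entropy therefore does remain logarithmic, but with a different coefficient.

These laws agree qualitatively with the reported data.
At $\tau=2$, where $c\approx1$ was measured, the crossover length is $e^8\approx3000$.
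At smaller $\tau$, the eigenvalues were seen to rotate toward the negative axis and the entropy to decrease with the correlation length.

The results also show that the double-sided density matrix does not remove the gauge dependence once MPO transformations are allowed.
At fixed finite $\tau$, its eigenvalues sum to one while their moduli sum to $L^{1/2+o(1)}$.
The weights on which a biorthogonal truncation is based thus have cancellations that grow with the system size.

Several questions remain.
First, our theorems concern exact fixed points on a ring.
For an infinite MPS with one cut, we expect $L$ to be replaced by the correlation length and the coefficients to be halved.
We have not proved this, nor any statement on the convergence of a particular algorithm.
Second, we have not determined the subleading terms, which may be sizable at accessible lengths.
Finally, the proof uses free fermions, and it would be useful to know whether a similar crossover occurs in interacting models with a one-way violation of a conservation law.

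\end{document}
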